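# A short proof of the classification of KMS states on finite graph algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christensen and Thomsen determined all KMS states, at every inverse temperature $\beta\ne0$, for every generalized gauge action on the $C^*$-algebra of a finite directed graph. We prove their theorem directly from the Cuntz–Krieger relations. One formula, the length of the fixed-point set of an affine map of intervals, produces all the extremal states. A geometric series and Herglotz's theorem show that there are no others. The proof uses no groupoids, no disintegration theorem and no Perron–Frobenius theory, and it includes the case $\beta=0$.

## 1. Introduction

### Known results

Let $G$ be a finite directed graph and $F$ a real function on its edges. The generalized gauge action on $C^*(G)$ multiplies the generator $S_e$ by $\exp(itF(e))$.

For $F=1$ its KMS states were found by Enomoto, Fujii and Watatani [EFW] when $G$ is strongly connected, and by an Huef, Laca, Raeburn and Sims [HLRS] in general. Carlsen and Larsen [CL], building on Exel and Laca [EL], treated $F>0$ using partial crossed products. In these cases every KMS state with $\beta\neq0$ is gauge invariant.

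Christensen and Thomsen [CT, Theorem 5.2] solved the problem for arbitrary $F$ and $\beta\ne0$. Here whole circles of extremal states can appear. Their proof has four parts.

1. Gauge-invariant KMS states correspond to almost harmonic vectors. This is imported from [CL] and [Th], where it is proved using measures on the path space.
2. These vectors are classified by the Riesz decomposition and the Frobenius–Victory theorem [Vi], which is derived from Perron–Frobenius theory.
3. The remaining states are found using the groupoid model of $C^*(G)$ and Neshveyev's disintegration theorem [N].
4. The dependence on $\beta$ is analysed by log-convexity and growth estimates for spectral radii.

The case $\beta=0$ needs a separate argument there, using ideal theory and the gauge-invariant uniqueness theorem [CT, §5.1].

Christensen [Ch] later gave a general approach to part 3, which rests on Neshveyev's theorem and Choquet theory. I know of no earlier proof of the full theorem that avoids this machinery.

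### What is new

The theorem is that of [CT]. The contribution is an elementary proof of all of it, including the existence of the states and the explicit ranges of $\beta$.

- Parts 1 and 3 are replaced by one construction (Proposition 4) and a few applications of the KMS identity (Section 5). Gauge invariance plays no role.
- Part 2 is replaced by one paragraph (Proposition 3), which treats sinks and components together.
- Part 4 reduces to the termwise monotonicity of a series (Section 6).

The argument is the same for all real $\beta$, and it gives the decomposition of a state explicitly, in formula (10).

Apart from basic linear algebra and the basic properties of states, the only outside result used is **Herglotz's theorem** [K, §I.7]: if $(c_k)_{k\in\mathbb Z}$ is such that every matrix $(c_{j-k})_{0\le j,k\le n}$ is positive semidefinite, then $c_k=\int_{\mathbb T}\lambda^k\,dm(\lambda)$ for a unique finite positive Borel measure $m$.

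Several ingredients have precedents.

- The first-arrival and first-return sums of Section 3 come from renewal theory. Carlsen and Larsen [CL] used them to index extremal states when $F>0$, and our "roots" are modelled on their conditions.
- Inequality (7) is Kraft's inequality, with its usual proof by intervals.
- Representations of graph algebras by interval maps are the branching systems of Gonçalves and Royer [GR].
- Our fixed-point formula is an interval version of the sum over isotropy in [N] and [Ch].
- Describing traces by vertex weights together with measures attached to cycles is the approach of Crytser and Nagy [CN].

No result of these papers is assumed.

## 2. The theorem

### Graphs

Let $G=(V,E,r,s)$ be a finite directed graph. A *path* $\mu$ is either a vertex, of length $0$, or a word $e_1\cdots e_n$ with $r(e_i)=s(e_{i+1})$, of length $|\mu|=n$. It is *closed* if $s(\mu)=r(\mu)$. A *loop* is a closed path of positive length.

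A vertex $u$ *leads to* $v$ if there is a path from $u$ to $v$. Vertices that lead to each other form a *class*. For a class $C$, let $\overline C$ be the set of vertices that lead to $C$. The vertices and classes in $\overline C\setminus C$ are *upstream* of $C$ and of its vertices.

A class containing a loop is a *component*. It is *circular* if the edges inside it form a single simple loop. A *sink* is a vertex that emits no edge, and we identify it with its one-point class.

### The algebra

The algebra $C^*(G)$ is the universal $C^*$-algebra generated by mutually orthogonal projections $P_v$ and partial isometries $S_e$ such that
$$S_e^*S_e=P_{r(e)},\qquad P_v=\sum_{s(e)=v}S_eS_e^*\quad\text{if $v$ is not a sink.}$$
Put $S_v=P_v$ and $S_{e_1\cdots e_n}=S_{e_1}\cdots S_{e_n}$. The relations give $\sum_vP_v=1$, $S_\mu=P_{s(\mu)}S_\mu P_{r(\mu)}$, and
$$S_\nu^*S_\mu=\begin{cases}S_\gamma&\text{if }\mu=\nu\gamma,\\ S_\gamma^*&\text{if }\nu=\mu\gamma,\\ 0&\text{otherwise.}\end{cases}\tag{1}$$
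Hence the *monomials* $S_\mu S_\nu^*$, where always $r(\mu)=r(\nu)$, span a dense $*$-subalgebra.

Fix $F:E\to\mathbb R$ and $\beta\in\mathbb R$. Extend $F$ additively to paths, and call $w(\mu)=\exp(-\beta F(\mu))$ the *weight* of $\mu$. A state $\varphi$ is a $\beta$-KMS state for the generalized gauge action precisely when
$$\varphi(ab)=\frac{w(\mu)}{w(\nu)}\,\varphi(ba)\qquad\text{for all monomials } a=S_\mu S_\nu^*\text{ and } b.\tag{2}$$

Let $A_{uv}$ be the total weight of the edges from $u$ to $v$. A vector $\psi:V\to[0,\infty)$ is *almost harmonic* if $(A\psi)(u)=\psi(u)$ whenever $u$ is not a sink. It is *normalized* if $\sum_u\psi(u)=1$.

### The index sets

For $U\subseteq V$, let $A_U$ be the restriction of $A$ to $U\times U$. For a component $K$, let $\rho_K(\beta)$ be the spectral radius of $A_K$.

Call $K$ *positive* if $F>0$ on all its loops, *negative* if $F<0$ on all its loops, and *signed* in either case. A signed component has a unique $\beta_K$ with $\rho_K(\beta_K)=1$, as we prove in Lemma 6. For a component $K$ and a class $C$ put
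$$\Lambda_K=\begin{cases}(\beta_K,\infty)&K\text{ positive},\\ (-\infty,\beta_K)&K\text{ negative},\\ \emptyset&\text{otherwise},\end{cases}\qquad\qquad I_C=\bigcap_{\substack{\text{components }K\\ \text{upstream of }C}}\Lambda_K .$$
An empty intersection is $\mathbb R$. Define

- $\mathcal S(\beta)$: the sinks $C$ with $\beta\in I_C$;
- $\mathcal C(\beta)$: the non-circular signed components $C$ with $\beta=\beta_C\in I_C$;
- $\mathcal Z(\beta)$: the circular components $D$ with $\beta\in I_D$ whose simple loop $\delta$ has $\beta F(\delta)=0$.

**Theorem.** *Let $\beta\in\mathbb R$.*

**(a)** *For each $C\in\mathcal S(\beta)\cup\mathcal C(\beta)\cup\mathcal Z(\beta)$ there is a unique normalized almost harmonic vector $\phi^C$ that vanishes outside $\overline C$.*

**(b)** *For each $C\in\mathcal S(\beta)\cup\mathcal C(\beta)$ there is a $\beta$-KMS state $\varphi_C$ with*
$$\varphi_C(S_\mu S_\nu^*)=\begin{cases}w(\mu)\,\phi^C(r(\mu))&\text{if }\mu=\nu,\\0&\text{otherwise.}\end{cases}\tag{3}$$
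*For each $D\in\mathcal Z(\beta)$ and each Borel probability measure $m$ on $\mathbb T$ there is a $\beta$-KMS state $\omega_D^m$ with*
$$\omega_D^m(S_\mu S_\nu^*)=w(\mu)\,\phi^D(r(\mu))\int_{\mathbb T}\lambda^{(|\mu|-|\nu|)/\#D}\,dm(\lambda)\tag{4}$$
*if $\mu=\nu$ or one of $\mu,\nu$ is the other followed by a loop in $D$, and with $\omega_D^m(S_\mu S_\nu^*)=0$ otherwise.*

**(c)** *The $\beta$-KMS states are exactly the convex combinations*
$$\varphi=\sum_{C\in\mathcal S(\beta)\cup\mathcal C(\beta)}t_C\,\varphi_C+\sum_{D\in\mathcal Z(\beta)}t_D\,\omega_D^{m_D}.\tag{5}$$
*The state $\varphi$ determines all the coefficients, and it determines $m_D$ whenever $t_D>0$.*

For $\beta\neq0$ this is [CT, Theorem 5.2]; Section 7 compares the notation. For $\beta=0$ it classifies the tracial states.

Sections 3–5 prove the theorem with the index sets replaced by the *root classes* defined below, sorted into sinks, non-circular components and circular components. Section 6 shows that these are the same sets.

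## 3. Almost harmonic vectors

For a set $M$ of paths write $w(M)=\sum_{\mu\in M}w(\mu)\in[0,\infty]$.

Let $H_v$ be the set of paths that end at $v$ and do not visit $v$ earlier. It includes the trivial path $v$. Let $L_v$ be the set of first-return loops at $v$, that is, the paths $e\mu$ with $s(e)=v$ and $\mu\in H_v$. Put
$$N_v=w(H_v),\qquad \ell_v=w(L_v),\qquad h_v(u)=w\{\mu\in H_v:s(\mu)=u\}.$$
Then $h_v(v)=1$ and $\sum_uh_v(u)=N_v$. Also $h_v(u)>0$ exactly when $u$ leads to $v$. Cutting a path at its visits to $v$ gives
$$w\{\text{closed paths at }v\}=\sum_{k\ge0}\ell_v^k,\qquad w\{\text{paths ending at }v\}=N_v\sum_{k\ge0}\ell_v^k.\tag{6}$$

Call $v$ a **root** if $N_v<\infty$ and either $v$ is a sink or $\ell_v=1$. For a root, $h_v$ is almost harmonic: splitting off the first edge of a path gives $(Ah_v)(u)=h_v(u)$ for $u\ne v$, and $(Ah_v)(v)=\ell_v$.

A *root class* is a class that contains a root. Fix a set $R$ consisting of one root from each root class.

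**Lemma 1.**

(i) *If $N_v<\infty$ and $u$ is upstream of $v$, then $\ell_u<1$. In particular, no root is upstream of another root.*

(ii) *If $\ell_v\le1$ and some loop at $v$ has weight at least $1$, then $\ell_v=1$ and the class of $v$ is circular.*

*Proof.* (i) Choose $\mu\in H_v$ starting at $u$. A closed path $\gamma$ at $u$ cannot visit $v$, so $\gamma\mu\in H_v$. By (6), $w(\mu)\sum_k\ell_u^k\le N_v<\infty$, so $\ell_u<1$. Since $u$ is not a sink, it is not a root.

(ii) The loop is a product of members of $L_v$, and one of them, $\delta$, has weight at least $1$. Hence $L_v=\{\delta\}$ and $\ell_v=1$. Being the shortest loop at $v$, $\delta$ is simple. Every edge inside the class lies on a loop at $v$, and therefore on $\delta$. ∎

### Intervals

Let $\psi$ be almost harmonic. All intervals below have the form $[a,b)$ and may be empty.

Partition $[0,\sum_u\psi(u))$ into intervals $J_u$ of length $\psi(u)$. For each $u$ that is not a sink, partition $J_u$ into intervals $J_e$ of length $w(e)\psi(r(e))$, one for each edge with $s(e)=u$. Almost harmonicity says exactly that this is possible.

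Let $f_e:J_{r(e)}\to J_e$ be the affine bijection of slope $w(e)$, and let $f_u$ be the identity on $J_u$. For $\mu=e_1\cdots e_n$ put $f_\mu=f_{e_1}\circ\cdots\circ f_{e_n}$ and $J_\mu=f_\mu(J_{r(\mu)})$. By construction:

- $J_\mu$ has length $w(\mu)\psi(r(\mu))$;
- $J_{\mu\gamma}\subseteq J_\mu\subseteq J_{s(\mu)}$;
- $J_\mu\cap J_\nu=\emptyset$ if neither path is a prefix of the other.

Call a set $M$ of paths *prefix-free* if no member is a prefix of another. For such a set, adding lengths gives
$$\sum_{\mu\in M,\ s(\mu)=u}w(\mu)\,\psi(r(\mu))\le\psi(u)\qquad(u\in V).\tag{7}$$

**Lemma 2.** *Let $\psi$ be almost harmonic and $\psi(v)>0$. Then $N_v<\infty$ and $\ell_v\le1$. If in addition some loop at $v$ has weight $1$, then $v$ is a root and its class is circular.*

*Proof.* The sets $H_v$ and $L_v$ are prefix-free. So (7) gives $N_v\psi(v)\le\sum_u\psi(u)$ and $\ell_v\psi(v)\le\psi(v)$. The last assertion follows from Lemma 1(ii). ∎

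**Proposition 3.** *Every almost harmonic vector satisfies $\psi=\sum_{v\in R}\psi(v)\,h_v$.*

*Proof.* By Lemma 1(i), no member of $R$ leads to another. So the disjoint union $\bigcup_{v\in R}H_v$ is prefix-free, and (7) gives
$$\eta:=\psi-\sum_{v\in R}\psi(v)h_v\ \ge\ 0 .$$
The vector $\eta$ is almost harmonic and vanishes on $R$. By (7), applied to $\eta$ and a single path, it vanishes on every root class. So if $\eta(v)>0$, then $v$ is not a root, and Lemma 2 forces $N_v<\infty$, $\ell_v<1$, and that $v$ is not a sink. In particular $\eta$ vanishes at the sinks, so $A\eta=\eta$. Now (6) gives
$$\sum_{n\ge0}\sum_u\eta(u)=\sum_{n\ge0}\sum_u(A^n\eta)(u)=\sum_{v:\ \eta(v)>0}\frac{N_v}{1-\ell_v}\,\eta(v)<\infty .$$
The terms on the left do not depend on $n$, so $\eta=0$. ∎

**Proof of (a).** Let $C$ be the class of $v\in R$. By Lemma 1(i), $R\cap\overline C=\{v\}$. By Proposition 3, the only normalized almost harmonic vector vanishing outside $\overline C$ is
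$$\phi^C=h_v/N_v.\qquad∎$$

## 4. States from fixed points

**Proposition 4.** *Let $\psi$ be a normalized almost harmonic vector and let $z\in\mathbb T$. There is a $\beta$-KMS state $\omega$ with*
$$\omega(S_\mu S_\nu^*)=\begin{cases}z^{|\mu|-|\nu|}\,w(\mu)\,\psi(r(\mu))&\text{if }J_\mu=J_\nu,\\ 0&\text{otherwise.}\end{cases}\tag{8}$$

*Proof.* Take a Hilbert space with an orthonormal basis $(\xi_x)$ indexed by the points $x\in[0,1)$. For a partially defined injection $f$ of $[0,1)$, put $T_f\xi_x=\xi_{f(x)}$ if $f(x)$ is defined, and $T_f\xi_x=0$ otherwise. Then $T_fT_g=T_{fg}$ and $T_f^*=T_{f^{-1}}$.

The partitions of Section 3 show that $\pi(P_u)=T_{f_u}$ and $\pi(S_e)=zT_{f_e}$ satisfy the defining relations. They therefore give a unital representation $\pi$ of $C^*(G)$. Define
$$\omega(a)=\int_0^1\langle\pi(a)\xi_x,\xi_x\rangle\,dx .$$

Let $a=S_\mu S_\nu^*$. Then $\pi(a)=z^{|\mu|-|\nu|}T_f$, where $f=f_\mu f_\nu^{-1}:J_\nu\to J_\mu$ is affine with slope $w(\mu)/w(\nu)$. The integrand is $z^{|\mu|-|\nu|}$ times the indicator function of the fixed-point set $\operatorname{Fix}f$. If $J_\mu=J_\nu$, then $f$ is the identity of $J_\mu$. Otherwise $f$ has at most one fixed point.

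So the integrand is measurable for monomials, and by uniform approximation for every $a\in C^*(G)$. Thus $\omega$ is a well-defined average of vector states, and it satisfies (8).

To check (2), keep $a=S_\mu S_\nu^*$ and let $b$ be a second monomial, with associated affine map $g$. Then
$$\omega(ab)=c\,|\operatorname{Fix}(fg)|,\qquad \omega(ba)=c\,|\operatorname{Fix}(gf)|$$
with the same $c\in\mathbb T$, where $|\cdot|$ denotes length. But $\operatorname{Fix}(fg)=f(\operatorname{Fix}(gf))$, and $f$ multiplies lengths by $w(\mu)/w(\nu)$. ∎

**Proof of (b).** Let $C$ be a root class and apply Proposition 4 to $\psi=\phi^C$. We compare (8) with (3) and (4). They agree if $\mu=\nu$, and they all give $0$ if $r(\mu)\notin\overline C$.

So let $\mu\ne\nu$ and $u=r(\mu)\in\overline C$. The intervals $J_\mu$ and $J_\nu$ are non-empty. They coincide exactly when one path is a prefix of the other and the weights are equal. This means that one path is the other followed by a loop at $u$ of weight $1$.

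By Lemma 2, such a loop makes $u$ a root in a circular class. By Lemma 1(i), that class is $C$. Conversely, if $C$ is circular, then its simple loop has weight $1$, and hence so do all its loops.

Therefore (8) is (3) when $C$ is not circular. When $C$ is circular, (8) is (4) for the point mass at $\lambda=z^{\#C}$. These states depend weak\*-continuously on $\lambda$, as one sees on monomials. Integrating them against $m$ gives $\omega_C^m$. ∎

For example, take one vertex and $n$ edges of total weight $1$. If $n\ge2$, each $f_e$ is a strict contraction, and $\omega(S_e)=0$. If $n=1$, then $f_e$ is the identity, and $\omega(S_e)=z$. This is where the circles of states come from.

## 5. There are no other states

If $v\in R$ lies in a circular class, write $L_v=\{\delta_v\}$. By the *data* of a state $\varphi$ we mean the numbers
$$\varphi(P_v)\quad(v\in R),\qquad\qquad\varphi(S_{\delta_v}^k)\quad(v\in R\text{ in a circular class},\ k\ge1).\tag{9}$$

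**Proof of (c).**

*Step 1: a $\beta$-KMS state $\varphi$ is determined by its data.*

By (2), $\varphi(S_eS_e^*)=w(e)\varphi(P_{r(e)})$. Hence $\psi(u)=\varphi(P_u)$ is a normalized almost harmonic vector. By Proposition 3, the data determine $\psi$.

Next, $\varphi(S_\mu S_\nu^*)=w(\mu)\varphi(S_\nu^*S_\mu)$. Since $r(\mu)=r(\nu)$, the path $\gamma$ in (1) is closed. So it remains to determine $\varphi(S_\gamma)$ for a loop $\gamma$, say at $u$. By (2) and the Cauchy–Schwarz inequality,
$$\varphi(S_\gamma)=\varphi(S_\gamma P_u)=w(\gamma)\,\varphi(S_\gamma),\qquad|\varphi(S_\gamma)|^2\le\varphi(S_\gamma^*S_\gamma)=\psi(u).$$
Thus $\varphi(S_\gamma)\neq0$ requires $w(\gamma)=1$ and $\psi(u)>0$. By Lemma 2, $\varphi(S_\gamma)=0$ unless $\gamma$ lies in a circular root class.

If $\gamma$ lies in such a class, it passes through the representative $v\in R$ of that class. Then $\gamma=\sigma\tau$ with $\tau\sigma=\delta_v^k$ for some $k\geq1$, and (2) gives $\varphi(S_\gamma)=w(\sigma)\varphi(S_{\delta_v}^k)$.

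*Step 2: uniqueness.*

A convex combination (5) is a $\beta$-KMS state by (b). Let $v\in R$ have class $C$. Then $\phi^C(v)=1/N_v$, and $\phi^{C'}(v)=0$ for every other root class $C'$. So the data of (5) are
$$\varphi(P_v)=\frac{t_C}{N_v},\qquad\qquad\varphi(S_{\delta_v}^k)=\frac{t_C}{N_v}\int_{\mathbb T}\lambda^k\,dm_C(\lambda)\quad\text{if $C$ is circular.}\tag{10}$$
These determine $t_C$. When $t_C>0$ they also determine the moments of $m_C$, and hence $m_C$.

*Step 3: existence.*

Let $\varphi$ be any $\beta$-KMS state. For $v\in R$ with class $C$, put $t_C=N_v\varphi(P_v)$. Summing the identity of Proposition 3 over all vertices gives $\sum_Ct_C=1$.

Suppose $C$ is circular. For $k\ge0$ let $X_k=S_{\delta_v}^kP_v$, and put $c_k=\varphi(X_k)$ and $c_{-k}=\overline{c_k}$. By (1), $c_{j-k}=\varphi(X_k^*X_j)$, so the matrices $(c_{j-k})$ are positive semidefinite. Herglotz's theorem gives a positive measure with moments $c_k$ and total mass $\varphi(P_v)$. Write it as $\varphi(P_v)\,m_C$, with $m_C$ a probability measure.

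By (10), the combination (5) formed from these $t_C$ and $m_C$ has the same data as $\varphi$. By Step 1 it equals $\varphi$. ∎

## 6. The root classes as functions of $\beta$

It remains to express the definition of a root in the spectral terms of Section 2.

**Lemma 5.** *If $v$ lies in a component $K$, then $\ell_v$ and $\rho_K(\beta)$ are both less than $1$, both equal to $1$, or both greater than $1$.*

*Proof.* For $0<\theta\le1$ let $\ell(\theta)=\sum_{\gamma\in L_v}\theta^{|\gamma|}w(\gamma)$ and $B=\theta A_K$. As in (6),
$$\sum_n(B^n)_{vv}=\sum_k\ell(\theta)^k.$$
We have $(B^i)_{vu}(B^n)_{uu'}(B^j)_{u'v}\le(B^{i+n+j})_{vv}$, and $K$ is strongly connected. So the series on the left converges if and only if $\sum_nB^n$ does. Hence
$$\ell(\theta)<1\iff\theta\rho_K(\beta)<1 .$$
Taking $\theta=1$ shows that $\ell_v<1$ if and only if $\rho_K(\beta)<1$.

Moreover $\ell(\theta)\le\theta\ell_v$, and $\ell(\theta)\uparrow\ell_v$ as $\theta\uparrow1$. So $\ell_v\le1$ if and only if $\ell(\theta)<1$ for all $\theta<1$. This holds if and only if $\rho_K(\beta)\le1$. ∎

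**Lemma 6.** *Let $K$ be a component.*

(i) *If $K$ is signed, there is a unique $\beta_K$ with $\rho_K(\beta_K)=1$. It satisfies $\beta_K\ge0$ if $K$ is positive, and $\beta_K\le0$ if $K$ is negative.*

(ii) *$\rho_K(\beta)<1$ if and only if $\beta\in\Lambda_K$.*

(iii) *If $K$ is non-circular and $\rho_K(\beta)=1$, then $K$ is signed.*

*Proof.* Let $K$ be positive and $v\in K$. At $\beta=0$ we have $\ell_v=\#L_v\ge1$, so $\rho_K(0)\ge1$.

For $n\ge1$, the trace of $A_K^n$ is a finite sum of weights of loops, so it tends to $0$ as $\beta\to\infty$. By Newton's identities the characteristic polynomial of $A_K$ tends to $x^{\#K}$, so $\rho_K(\beta)\to0$. By continuity, $\rho_K(\beta_K)=1$ for some $\beta_K\ge0$.

Every term of the series $\ell_v=\sum_{\gamma\in L_v}\exp(-\beta F(\gamma))$ is strictly decreasing in $\beta$, and the sum is $1$ at $\beta_K$. So $\ell_v<1$ for $\beta>\beta_K$, and $\ell_v>1$ for $\beta<\beta_K$. By Lemma 5 this proves (i) and (ii) for positive $K$. For negative $K$, replace $(F,\beta)$ by $(-F,-\beta)$.

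Now suppose that $K$ is not signed. Then some loop $\gamma$ in $K$ has $\beta F(\gamma)\le0$, that is, $w(\gamma)\ge1$. If $\rho_K(\beta)\le1$, then Lemmas 5 and 1(ii), applied at $s(\gamma)$, show that $\rho_K(\beta)=1$ and $K$ is circular. This proves (iii) and the remaining case of (ii). ∎

**Proposition 7.** *A vertex $v$ is a root if and only if its class $C$ belongs to $\mathcal S(\beta)\cup\mathcal C(\beta)\cup\mathcal Z(\beta)$.*

*Proof.* We first decide when $\ell_v=1$.

- If $C$ is not a component, then $\ell_v=0$.
- If $C$ is circular with simple loop $\delta$, then $\ell_v=1$ if and only if $\beta F(\delta)=0$.
- If $C$ is a non-circular component, then $\ell_v=1$ if and only if $C$ is signed and $\beta=\beta_C$, by Lemmas 5 and 6.

It therefore suffices to show, assuming $\ell_v\le1$, that $N_v<\infty$ if and only if $\beta\in I_C$. By Lemma 6(ii), $\beta\in I_C$ means that $\rho_K(\beta)<1$ for every upstream component $K$. If $N_v<\infty$, this holds by Lemmas 1(i) and 5.

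Conversely, suppose that it holds. For $u\in C\setminus\{v\}$ take a shortest path $\sigma$ from $v$ to $u$. Then $\sigma\mu\in L_v$ for every $\mu\in H_v$ starting at $u$, so $w(\sigma)h_v(u)\le\ell_v$. Thus $h_v$ is finite on $C$.

Let $U=\overline C\setminus C$. Ordered suitably by classes, $A_U$ is block triangular, and each diagonal block is zero or is $A_K$ for an upstream component $K$. So $\sum_nA_U^n$ converges, and the paths inside $U$ have finite total weight.

A member of $H_v$ starting in $U$ consists of a path inside $U$, one edge into $C$, and a member of $H_v$ starting in $C$. Each of these three families has finite total weight. Hence $N_v<\infty$. ∎

This completes the proof of the theorem.

## 7. Comparison with the notation of [CT]

This section is not used in the proof. It checks that for $\beta\ne0$ our statement is that of [CT].

**Index sets.** In [CT] all loops upstream of $C$ are required to have one sign, shared by the loops of $C$ when $C$ is a non-circular component. This is implicit in our definitions. Indeed, by Lemma 6(i), either of the conditions $\beta\in\Lambda_K$ and $\beta=\beta_K$ forces $K$ to have the sign of $\beta$. When the upstream components have one sign, $I_C$ is $\mathbb R$, $(\max_K\beta_K,\infty)$ or $(-\infty,\min_K\beta_K)$. This gives the conditions of [CT, §4].

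**Vectors.** The vectors attached to components and sinks in [CT] are normalized and almost harmonic, and they vanish outside $\overline C$. By (a) they are our $\phi^C$. So the states (3) are the states $\varphi_C$ and $\varphi_s$ of [CT].

**Circles.** Let $v\in D\in\mathcal Z(\beta)$ and $L_v=\{\delta\}$. Evaluated on $S_\mu S_\nu^*$, the formula [CT, (5.4)] for $\omega_D^\lambda$ reads
$$N_v^{-1}\sum_\sigma\lambda^{(|\mu|-|\nu|)/\#D}\,w(\sigma).$$
The sum is over those $\sigma\in H_v$ for which $\sigma\delta^\infty=\mu y=\nu y$ for some infinite path $y$.

If $\mu\ne\nu$, this equation forces one of the paths to be the other followed by a loop $\gamma$, with $y=\gamma^\infty$. Then $\gamma$ lies in $D$. In that case, and also when $\mu=\nu$, the possible $y$ are the paths $\tau\delta^\infty$ with $\tau\in H_v$ and $s(\tau)=r(\mu)$. Since $w(\delta)=1$, we have $w(\sigma)=w(\mu)w(\tau)$. The weights therefore sum to $w(\mu)h_v(r(\mu))$, and we obtain (4) for the point mass at $\lambda$.

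**Gauge invariance.** The gauge automorphism $S_e\mapsto zS_e$ fixes each $\varphi_C$ and rotates $m_D$ by $z^{\#D}$. By the uniqueness in (c), the state (5) is gauge invariant exactly when $m_D$ is Haar measure for every $D$ with $t_D>0$. So the classification of gauge-invariant states [CT, Theorem 4.10], which is a step in the original proof, follows here as a corollary.
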